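# Exponential attractors without regularity in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czaja and Sonner proved that a covering condition characterizes the existence of $T$-discrete exponential attractors. To obtain a classical exponential attractor, which is positively invariant for all times, they assume Hölder continuity in time, and their dimension bound increases by the reciprocal of the Hölder exponent. We prove that for semiflows on Banach spaces with $C^1$ dependence on the initial data, the covering condition alone is necessary and sufficient for a classical exponential attractor. If the semiflow is also quasi-stable, the infimal dimensions of classical and $T$-discrete exponential attractors coincide. Lipschitz dependence is not enough: we construct a quasi-stable, uniformly Lipschitz semiflow on a Hilbert space with no classical exponential attractor.

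## 1. Known results and new results

Let $S(t)$, $t\in[0,\infty)$, be a semigroup on a complete metric space $V$. We write $\operatorname{dist}$ for the Hausdorff semidistance and $N(F,\delta)$ for the least number of sets of diameter at most $\delta$ that cover $F$. The fractal dimension is
$$\dim F=\limsup_{\delta\to0}\frac{\ln N(F,\delta)}{\ln(1/\delta)}.$$

A set $M$ *attracts at rate* $\beta>0$ if $\operatorname{dist}(S(t)F,M)=O(e^{-\beta t})$ as $t\to\infty$ for every bounded $F$. Let $M$ be nonempty, compact, finite-dimensional and attracting at some positive rate. It is a *$T$-discrete exponential attractor* if $S(T)M\subset M$. It is a (classical) *exponential attractor* if $S(t)M\subset M$ for all $t\ge0$.

The *covering condition* requires a nonempty bounded absorbing set $B$ and constants $T,a,b>0$, $q\in(0,1)$, $h\ge1$ such that
$$N(S(kT)B,aq^k)\le bh^k\quad\text{for all large }k. \tag{Cov}$$
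Throughout we put
$$D=\log_{1/q}h,\qquad \xi=T^{-1}\ln(1/q).$$

### 1.1. Previous results

Building on Pražák [P], Czaja and Sonner proved the following for asymptotically closed semigroups, a class that includes all semigroups of continuous maps.

* **[CS, Theorem 2.6].** A $T$-discrete exponential attractor exists if and only if (Cov) holds. In that case the global attractor $A$ exists, and there is a $T$-discrete exponential attractor of dimension at most $D$ attracting at every rate below $\xi$.

* **[CS, Theorem 9.1].** Suppose also that, for some $\nu,\zeta>0$ and $T_2>T_1\ge0$,
$$d(S(t)x,S(t')x)\le\zeta|t-t'|^\nu\qquad(x\in B,\ t,t'\in[T_1,T_2]). \tag{H}$$
If $T_1>0$, suppose that some $S(nT)$ with $nT\ge T_1$ is Lipschitz on $B$. Then there is an exponential attractor of dimension at most $D+1/\nu$.

Every general passage from discrete to continuous time that I know of uses a hypothesis like (H); see [EFNT] and the survey [Z]. For hyperbolic equations, (H) typically fails in the energy space. One then either finds a smoother attracting set for the particular equation and uses transitivity of exponential attraction [FGMZ], or settles for finite dimension in a weaker norm [CL]. Both devices remain in use in 2026; see [E1] and [E2], respectively.

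### 1.2. New results

A *semiflow* is a semigroup for which $(t,x)\mapsto S(t)x$ is continuous. Let $V$ be a nonempty closed convex subset of a Banach space $(X,|\cdot|)$. Our hypothesis concerns dependence on the initial data.

**(Diff)** For each $a\in V$ there are linear operators $\Lambda_a(t)$ on $X$, $0\le t\le1$, such that $\sup_t\|\Lambda_a(t)\|<\infty$ and
$$\sup_{0\le t\le1}|S(t)x-S(t)y-\Lambda_a(t)(x-y)|=o(|x-y|)\quad\text{as }x,y\to a\text{ in }V.$$

This holds if $V=X$ and the solution map $x\mapsto S(\cdot)x\in C([0,1];X)$ is $C^1$. By the implicit function theorem, this includes the mild solutions of every globally solvable equation $u'=\mathcal Lu+F(u)$ in which $\mathcal L$ generates a $C_0$-semigroup and $F\in C^1(X,X)$. The proofs use (Diff) only at points $a\in A$.

Under (Diff) and (Cov), Lemma 7 below provides $\omega\ge0$ such that, for $x,y$ in a neighbourhood of $A$,
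$$|S(t)x-S(t)y|\le Ce^{\omega t}|x-y|\qquad(t\ge0). \tag{1}$$

**Theorem 1 (existence criterion).** *For a semiflow satisfying (Diff) and any $T>0$, the following are equivalent:*

1. *the covering condition (Cov) holds;*
2. *a $T$-discrete exponential attractor exists;*
3. *a classical exponential attractor exists.*

*Under (Cov), every rate $\beta<\xi$ is attained by some exponential attractor. Also, for every $\omega\ge 0$ satisfying (1) and every $\eta>0$, there is an exponential attractor of dimension at most $(\lfloor D\rfloor+2)(1+\omega/\xi)+\eta$.*

Let $\alpha(F)=\inf\{\delta>0:N(F,\delta)<\infty\}$ be the Kuratowski measure of noncompactness. Consider the following condition.

**(K)** There are $T_0>0$, $q_0\in(0,1)$ and a bounded neighbourhood $U\subset V$ of $A$ in $X$ such that $\alpha(S(T_0)F)\le q_0\alpha(F)$ for all $F\subset U$.

When $V=X$ and (Diff) holds, each construction method in [CS, Sections 3–8] implies both (Cov) and (K); see Remark 11. In particular, quasi-stability on a bounded absorbing set does.

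**Theorem 2 (no loss of dimension).** *Let a semiflow satisfy (Diff), (Cov) and (K). For every $\eta>0$ there is an exponential attractor $M$ with*
$$\dim M\le\max\{D,1+\eta\}.$$
*If $D<1$, then $A$ is a point and is itself an exponential attractor. Consequently,*
$$\inf\{\dim M: M\text{ an exponential attractor}\}=\inf\{\dim M_0: M_0\text{ a $T$-discrete exponential attractor}\}.$$

Thus for $D>1$ we obtain the bound $D$ without (H), in place of $D+1/\nu$ with (H).

**Theorem 3 (Lipschitz dependence is not enough).** *There is a semiflow on a separable Hilbert space with the following properties.*

1. *The maps $S(t)$ are globally Lipschitz, uniformly in $t\ge0$.*
2. *It is of Ladyzhenskaya type [CS, Definition 7.1] with a rank-one orthogonal projection, and hence quasi-stable.*
3. *For every $T>0$ it has a $T$-discrete exponential attractor of dimension at most $1$.*
4. *It has no classical exponential attractor.*

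We also improve the bound in the metric setting of [CS], where we need no Lipschitz hypothesis.

**Theorem 4.** *Let an asymptotically closed semigroup on a complete metric space satisfy (Cov) and (H). For each $\theta\in(0,1]$ there is an exponential attractor attracting at rate $\theta\xi$, of dimension at most $\max\{D,\ 1/\nu+\theta D\}$.*

In Theorems 1, 2 and 4, the smallest dimension bounds are obtained by lowering the rate of attraction. I do not know whether the equality of infima in Theorem 2 holds without (K).

**Method.** The usual construction takes the full orbits of the points of a discrete exponential attractor. Such orbits can have infinite dimension. We first move each point by an exponentially small amount to a point whose orbit has controlled dimension. The covering condition forces many approximate return times, and a theorem of Tao and Vu organizes them into a generalized arithmetic progression. Repeated averaging of the orbit over shrinking parts of this progression produces the new point.

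Below, $C$ and $c$ denote positive constants that may change from line to line. They may depend on the semigroup and on fixed exponents, but not on the point or scale under consideration.

## 2. Assembling an exponential attractor

In this section $S$ is an asymptotically closed semigroup on a complete metric space, and (Cov) holds. Let $W$ be any bounded, positively invariant absorbing set, and put $K_t=S(t)W$. The sets $K_t$ decrease, are positively invariant, contain $A$, and satisfy $\operatorname{dist}(K_t,A)\to0$.

There is $t_*\ge0$ such that
$$N(K_{t(\delta)},\delta)\le C\delta^{-D}\quad(0<\delta\le1),\qquad\text{where } t(\delta)=t_*+\xi^{-1}\ln(1/\delta). \tag{2}$$
To see this, choose $t_W$ with $S(t)W\subset B$ for $t\ge t_W$. Choose $k_1$ such that (Cov) holds for $k\ge k_1$ and $aq^{k_1}\le q$. Put $t_*=t_W+k_1T$ and $j=\lfloor\log_{1/q}(1/\delta)\rfloor$. Then $K_{t(\delta)}\subset S((k_1+j)T)B$, while $aq^{k_1+j}\le\delta$ and $h^j\le\delta^{-D}$.

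Call a set $G\subset W$ *$p$-regular* if its points have continuous orbits and
$$N\big(S([0,t(\delta)])y,\delta\big)\le C(1+t(\delta))\,\delta^{-p}\qquad(y\in G,\ 0<\delta\le1).$$

**Lemma 5.** *Let $G$ be $p$-regular, $0<\beta\le\xi$ and $\chi>0$. Suppose that $\operatorname{dist}(K_k,S(\chi k)G)\le Ce^{-\beta k}$ for all large integers $k$. Then there is an exponential attractor $M$ attracting at rate $\beta$, with*
$$\dim M\le\max\Big\{D,\ p+\frac{\beta D}{\chi\xi}\Big\}.$$

*Proof.* For large $k$, the number $\delta_k=e^{\xi t_*-\beta k}$ is at most $1$, and $t(\delta_k)\le k$. By (2), $K_k$ is covered by at most $Ce^{\beta Dk}$ sets of diameter at most $\delta_k$. Hence for $k\ge k_0$ there are finite sets $Y_k\subset G$ with
$$\#Y_k\le Ce^{\beta Dk},\qquad \operatorname{dist}(K_k,S(\chi k)Y_k)\le Ce^{-\beta k}.$$
Define
$$M=A\cup\bigcup_{k\ge k_0}S([\chi k,\infty))Y_k.$$
This set is positively invariant. It attracts at rate $\beta$ because $W$ is absorbing and the $K_t$ decrease.

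For every $t$ we have $M\subset K_t\cup M_t$, where
$$M_t=\bigcup_{k_0\le k\le t/\chi}S([\chi k,t])Y_k$$
is a compact subset of $M$. A sequence in $M$ therefore has either a subsequence in a single $M_t$, or a subsequence whose distance to the compact set $A\subset M$ tends to zero. So $M$ is compact.

Finally, taking $t=t(\delta)$ gives
$$N(M,\delta)\le C\delta^{-D}+C(1+t(\delta))^2e^{\beta Dt(\delta)/\chi}\,\delta^{-p},$$
which proves the dimension bound. ∎

**Proof of Theorem 4.** Choose $t_B$ with $S(t)B\subset B$ for $t\ge t_B$, and take $W=\bigcup_{t\ge t_B+T_1}S(t)B$. Then $W\subset S(T_1)B$, so (H) gives $d(S(s)y,y)\le\zeta s^\nu$ for $y\in W$ and $s\le T_2-T_1$. As $W$ is positively invariant, it is $(1/\nu)$-regular. Apply Lemma 5 with $G=W$, $\chi=1$ and $\beta=\theta\xi$. ∎

The next consequence uses the splitting of time from the transitivity argument of [FGMZ].

**Corollary 6.** *Suppose that (1) holds on $W$, that $G$ is $p$-regular, and that $\operatorname{dist}(K_t,G)\le Ce^{-\gamma t}$ for large $t$. For $0<\beta<\min\{\gamma,\xi\}$ there is an exponential attractor attracting at rate $\beta$, of dimension at most*
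$$\max\Big\{D,\ p+\frac{\beta D}{\xi}\cdot\frac{\gamma+\omega}{\gamma-\beta}\Big\}.$$

*Proof.* Put $\chi=(\gamma-\beta)/(\gamma+\omega)\in(0,1)$. Since $K_k=S(\chi k)K_{(1-\chi)k}$,
$$\operatorname{dist}(K_k,S(\chi k)G)\le Ce^{\omega\chi k-\gamma(1-\chi)k}=Ce^{-\beta k}.$$
Apply Lemma 5. ∎

## 3. Averaging along orbits

In Sections 3–5, $S$ is a semiflow satisfying (Diff) and (Cov).

**Lemma 7.** *Every neighbourhood of $A$ in $V$ contains a bounded, positively invariant neighbourhood $W$ of $A$ with the following properties.*

*(a) There is $L\ge1$ such that $S(t)$ is $L$-Lipschitz on $W$ for $0\le t\le1$. In particular, (1) holds on $W$ with $\omega=\ln L$.*

*(b) For every $\sigma>0$ there is $\rho_\sigma>0$ such that, for each $a\in A$, the set $V_a=\{x\in V:|x-a|\le\rho_\sigma\}$ lies in $W$, and there are bounded linear operators $\Lambda(t)$ with*
$$|S(t)x-S(t)y-\Lambda(t)(x-y)|\le\sigma|x-y|\qquad(x,y\in V_a,\ 0\le t\le1).$$

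*Proof.* By (Diff) and compactness of $A$, for small $\rho$ the maps $S(t)$, $t\le1$, have a common Lipschitz constant on all balls of radius $2\rho$ in $V$ centred in $A$. Let $U=\{x\in V:\operatorname{dist}(x,A)<\rho\}$. Then $S([0,1])U$ is bounded. Treating the cases $|x-y|\le\rho$ and $|x-y|>\rho$ separately, we get a common Lipschitz constant $L\ge1$ on $U$.

Put $W=\{x:S(t)x\in U\text{ for all }t\ge0\}$. This set is bounded and positively invariant. Choose an integer $n$ with $S(t)U\subset U$ for $t\ge n$. By the Lipschitz bound and the invariance of $A$, every $x$ with $\operatorname{dist}(x,A)<\rho L^{-n}$ stays in $U$ up to time $n$, and so belongs to $W$. This proves (a).

For (b), cover $A$ by finitely many open balls on which the error in (Diff) is at most $\sigma|x-y|$. Take $\rho_\sigma$ smaller than a Lebesgue number of this cover and smaller than $\rho L^{-n}$. ∎

Such a set $W$ is absorbing, so Section 2 applies to it. We fix $W$ and $L$.

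A *box of rank at most $d$* is given by a number $\tau>0$ and positive integers $v_1,\dots,v_m,N_1,\dots,N_m$, where $0\le m\le d-1$. It defines the nested compact sets
$$P(\theta)=\Big\{\tau\Big(u+\sum_{i=1}^m n_iv_i\Big):\ u\in[0,\theta],\ n_i\in\mathbb Z\cap[0,\theta N_i]\Big\},\qquad0<\theta\le1.$$
For $m=0$ these are the intervals $[0,\theta\tau]$.

Averaging an action to gain regularity in the group parameter is a classical idea, used by Bochner and Montgomery [BM]. We iterate it over shrinking boxes.

**Lemma 8.** *Given an integer $d\ge1$ and $\nu\in(0,1)$, there are $\rho,C>0$ with the following property. Let $P$ be a box of rank at most $d$ with $P(1)\subset[0,1]$. Suppose that $x\in V$, $\operatorname{dist}(x,A)\le\rho$, $0<r\le\rho$, and*
$$|S(s)x-x|\le r\qquad(s\in P(1)).$$
*Then there is $y\in W$ with $|y-x|\le2r$ and*
$$|S(s)y-y|\le Cr\theta^\nu\qquad(s\in P(\theta),\ 0<\theta\le1).$$

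*Proof.* Choose $\lambda\in(0,1)$ so small that
$$\kappa:=2d(L+3)\lambda\le\min\{1/2,\lambda^\nu\}.$$
Put $\sigma=2d\lambda$ and $\rho=\rho_\sigma/3$. Choose $a\in A$ with $|x-a|\le\rho$, and let $V_a$ and $\Lambda$ be as in Lemma 7(b).

Write $P_j=P(\lambda^j)$. Let $\mu_j$ be the probability measure on $P_j$ obtained by choosing $u,n_1,\dots,n_m$ independently and uniformly in their ranges. For $t\in P_{j+1}$, let $\mu_j^t$ be the translate of $\mu_j$ by $t$. This translation changes each of the at most $d$ coordinate distributions by at most $2\lambda$ in total variation norm. For an integer coordinate, this is because
$$\frac{2\lambda^{j+1}N_i}{\lfloor\lambda^jN_i\rfloor+1}\le2\lambda.$$
Hence
$$\|\mu_j^t-\mu_j\|\le\sigma\qquad(t\in P_{j+1}). \tag{3}$$

Define
$$x_0=x,\qquad x_{j+1}=\int S(s)x_j\,d\mu_j(s),\qquad r_j=\sup_{s\in P_j}|S(s)x_j-x_j|.$$
The points $x_j$ lie in $V$ because $V$ is closed and convex, and $|x_{j+1}-x_j|\le r_j$.

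We prove $r_j\le\kappa^jr$ by induction. Suppose this holds up to index $j$. Then $x_j$, $x_{j+1}$ and all $S(s)x_j$ with $s\in P_j$ lie within $2r$ of $x$, and hence in $V_a$. Let $t\in P_{j+1}$. Since $\int\Lambda(t)(x_{j+1}-S(s)x_j)\,d\mu_j(s)=0$, Lemma 7(b) gives
$$\Big|S(t)x_{j+1}-\int S(t+s)x_j\,d\mu_j(s)\Big|\le2\sigma r_j.$$
For $s\in P_j$ we have $|S(t+s)x_j-x_j|\le Lr_j+r_j$. Therefore (3) gives
$$\Big|\int S(t+s)x_j\,d\mu_j(s)-x_{j+1}\Big|=\Big|\int(S(s)x_j-x_j)\,d(\mu_j^t-\mu_j)(s)\Big|\le(L+1)\sigma r_j.$$
Adding the two estimates yields $r_{j+1}\le(L+3)\sigma r_j=\kappa r_j$.

So $x_j$ converges to a point $y\in V_a\subset W$, and $|y-x_j|\le2\kappa^jr$. For $s\in P_j$,
$$|S(s)y-y|\le(L+1)|y-x_j|+r_j\le(2L+3)\lambda^{j\nu}r.$$
Given $\theta$, choose $j$ with $\lambda^{j+1}<\theta\le\lambda^j$. The lemma follows with $C=(2L+3)\lambda^{-\nu}$. ∎

## 4. Return times and the proof of Theorem 1

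For $R\subset\mathbb Z$, let $lR=R+\dots+R$ with $l$ summands. We use the following special case of [TV, Theorem 1.21].

**Theorem (Tao–Vu).** *For each integer $d\ge1$ there is $C_d\ge1$ with the following property. Let $R\subset\mathbb Z$ be finite and nonempty, let $l\ge1$ be an integer, and suppose $C_d\,\#(lR)\le l^d\,\#R$. Then $lR$ contains a translate of a proper progression*
$$Q=\Big\{\sum_{i=1}^m n_iv_i:\ n_i\in\mathbb Z,\ |n_i|\le N_i\Big\}$$
*with $0\le m\le d-1$ and $\#Q\ge\#R/C_d$.*

Here *proper* means that the displayed sums are all distinct. By rounding the $N_i$ down, deleting trivial coordinates and changing signs, we may assume that all $v_i$ and $N_i$ are positive integers.

**Proposition 9.** *Let $0<\vartheta<1$, let $d>1+D/(1-\vartheta)$ be an integer, and let $p>d$. For all sufficiently small $\varepsilon$ and every $x\in K_{t(\varepsilon)}$ there is $y\in W$ with $|y-S(1)x|\le C\varepsilon^\vartheta$ and*
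$$N(S([0,1])y,\delta)\le C\delta^{-p}\qquad(0<\delta\le1). \tag{4}$$
*The constant $C$ is independent of $\varepsilon$ and $x$.*

*Proof.* Fix $p_1$ with $1+D/(1-\vartheta)<p_1<d$. Fix an integer $l\ge2$ so large that $w:=lL$ satisfies $C_dw^{p_1}\le l^d$.

*Step 1: there are many return times.* Choose $\tau=\varepsilon/n$, with the integer $n$ so large that $|S(s)x-S(s')x|\le\varepsilon$ whenever $s,s'\in[0,1]$ and $|s-s'|\le\tau$. We have no bound on $n$, and no constant below depends on it.

The points $S(j\tau)x$, $0\le j<n$, lie in $K_{t(\varepsilon)}$. By (2), for at least $cn\varepsilon^D$ indices $j$ they lie in a single set of diameter at most $\varepsilon$. Let $j_0$ be the least of these indices, and put $s_0=j_0\tau$ and $z=S(s_0)x$. Define
$$\ell(s)=s+|S(s)z-z|,\qquad R(r)=\{j\in\mathbb Z_{\ge0}:\ell(j\tau)\le r\},\qquad f(r)=\tau\,\#R(r).$$
Then
$$f(2\varepsilon)\ge c\varepsilon^{D+1},\qquad f(r)\le2r\ \ (r\ge\varepsilon),\qquad \ell(s)\le2\varepsilon\ \ (0\le s\le\tau). \tag{5}$$

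The Lipschitz bound and telescoping give
$$\ell(s_1+\dots+s_k)\le L\sum_i\ell(s_i)\quad\text{if }s_i\ge0\text{ and }\sum_i s_i\le1. \tag{6}$$
For $0\le s'\le s\le1$ we have $|S(s-s')z-S(s)z|\le L|z-S(s')z|$, and so
$$\ell(s-s')\le L(\ell(s)+\ell(s')). \tag{7}$$

*Step 2: choosing a scale of slow growth.* Let $r=2\varepsilon w^i$, where $i\ge0$ is the least integer for which
$$f(wr)\le w^{p_1}f(r). \tag{8}$$
Such an $i$ exists by (5), since $p_1>1$. Minimality gives
$$2r\ge f(r)\ge(r/2\varepsilon)^{p_1}f(2\varepsilon)\ge c\,r^{p_1}\varepsilon^{D+1-p_1}.$$
We have $1-D/(p_1-1)\ge\vartheta$ and $D+1<p_1<p$. So for small $\varepsilon$,
$$\varepsilon\le r\le C\varepsilon^\vartheta,\qquad f(r)\ge cr^p. \tag{9}$$
In particular, $r\to0$ as $\varepsilon\to0$, uniformly in $x$. For small $\varepsilon$, all times to which we apply (6) and (7) below are therefore at most $1$.

*Step 3: a box of return times.* By (6), $lR(r)\subset R(wr)$. By (8) and the choice of $l$, the Tao–Vu theorem applies to $R(r)$. It gives an integer $j_1$ and a proper progression $Q$, with $m\le d-1$ generators, such that
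$$j_1+Q\subset R(wr),\qquad \tau\,\#Q\ge cr^p.$$
Since $0\in Q$, each nonnegative $j\in Q$ is the difference of the elements $j_1+j$ and $j_1$ of $R(wr)$. By (7), $\ell(j\tau)\le2Lwr$.

Let $P$ be the box defined by $\tau$ and the data $v_i,N_i$ of $Q$. By (5) and (6),
$$\ell(s)\le L(2\varepsilon+2Lwr)\le C_1r\qquad(s\in P(1)). \tag{10}$$
In particular, $P(1)\subset[0,1]$. Since $Q$ is proper, the Lebesgue measure of $P(\theta)$ satisfies
$$\operatorname{meas}P(\theta)=\tau\theta\prod_{i=1}^m(\lfloor\theta N_i\rfloor+1)\ge3^{-d}\theta^d\tau\,\#Q\ge c\,\theta^dr^p. \tag{11}$$

*Step 4: averaging.* We have $z\in K_{t(\varepsilon)}$. So for small $\varepsilon$, (10) allows us to apply Lemma 8 to $z$, with $\nu=d/p$ and with $C_1r$ in place of $r$. We obtain $y_0\in W$ with $|y_0-z|\le2C_1r$.

Let $0<\delta\le r$ and put $E=P((\delta/r)^{1/\nu})$. By Lemma 8 and (11),
$$|S(s)y_0-y_0|\le C_2\delta\quad(s\in E),\qquad\operatorname{meas}E\ge c\delta^p.$$
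Suppose that $t_1,\dots,t_k\in[0,1]$ and that the points $S(t_i)y_0$ have mutual distances greater than $2LC_2\delta$. Then the sets $t_i+E\subset[0,2]$ are disjoint. Indeed, if $t_i+s=t_j+s'$ with $s,s'\in E$, then both $S(t_i)y_0$ and $S(t_j)y_0$ are within $LC_2\delta$ of $S(t_i+s)y_0$. Hence $k\le2/\operatorname{meas}E$. Taking a maximal such family gives
$$N(S([0,1])y_0,4LC_2\delta)\le C\delta^{-p}.$$

Now let $r\le\delta\le1$. The set $S([0,1])y_0$ lies within $2LC_1\delta$ of $S([0,1])z$, and $S([0,1])z\subset K_{t(\varepsilon)}\subset K_{t(\delta)}$. So (2) gives
$$N(S([0,1])y_0,C\delta)\le C\delta^{-D}\le C\delta^{-p}.$$

After rescaling $\delta$, these two estimates prove (4) for $y_0$. Put $y=S(1-s_0)y_0$. The map $S(1-s_0)$ is $L$-Lipschitz on $W$, sends $S([0,1])y_0$ onto $S([0,1])y$, and sends $z$ to $S(1)x$. Thus $y$ satisfies (4), and $|y-S(1)x|\le2LC_1r\le C\varepsilon^\vartheta$. ∎

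**Proof of Theorem 1.** Statement 3 trivially implies statement 2, and statements 1 and 2 are equivalent by [CS, Theorem 2.6].

Assume (Cov), and choose $W$ in Lemma 7 so that (1) holds on it. Fix $\vartheta,d,p$ as in Proposition 9. Let $G$ be the set of $y\in W$ satisfying (4) with the constant given there. Taking $t=t(\varepsilon)+1$ in the proposition, we get
$$\operatorname{dist}(K_t,G)\le Ce^{-\vartheta\xi t}\quad\text{for large }t.$$

For integers $0\le n\le t(\delta)$, the map $S(n)$ has Lipschitz constant at most $C\delta^{-\omega/\xi}$ on $W$. Since $S([n,n+1])y=S(n)S([0,1])y$, estimate (4) shows that $G$ is $p(1+\omega/\xi)$-regular.

For each $0<\beta<\vartheta\xi$, Corollary 6 now gives an exponential attractor $M$ attracting at rate $\beta$, with
$$\dim M\le p\Big(1+\frac\omega\xi\Big)+\frac{\beta D}{\xi}\cdot\frac{\vartheta\xi+\omega}{\vartheta\xi-\beta}.$$
Every $\beta<\xi$ is obtained by taking $\vartheta$ close to $1$ and $d$ large. For the stated dimension bound, take $d=\lfloor D\rfloor+2$, which is admissible for small $\vartheta$. Then take $p$ close to $d$ and $\beta$ small. ∎

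## 5. Proof of Theorem 2

Assume (K) as well. We show that points with uniformly Hölder orbits form an exponentially attracting set. The principle that compactness yields time regularity *on* invariant sets of evolution equations goes back to Hale and Scheurle [HS]. Here we need regularity off the attractor, and we have no equation to work with.

**Lemma 10.** *For every $\sigma>0$ there are $t_1>0$, $s_1\in(0,1]$ and a neighbourhood $U'$ of $A$ such that*
$$|S(t_1+2s)x-2S(t_1+s)x+S(t_1)x|\le\sigma|S(s)x-x|\qquad(x\in U',\ 0\le s\le s_1).$$

*Proof.* Choose $W\subset U$ in Lemma 7. Choose $n\ge1$ with $3(L+1)q_0^n\le\sigma/4$, and put $t_1=nT_0$. Then $\alpha(S(t_1)F)\le q_0^n\alpha(F)$ for $F\subset W$.

Fix $a\in A$ and put $a'=S(t_1)a\in A$. By (Diff) and the chain rule, there is a bounded linear operator $J$ with
$$S(t_1)x'-S(t_1)x=J(x'-x)+o(|x'-x|)\qquad(x,x'\to a).$$
Let $B_X$ be the closed unit ball of $X$. Applying the bound on $\alpha$ to $F=a+rB_X$ and letting $r\to0$ gives $\alpha(JB_X)\le2q_0^n$. So $JB_X$ lies within $3q_0^n$ of a finite set.

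For $s\le1$, the operator $\Lambda_{a'}(s)$ is the derivative of $S(s)$ at the interior point $a'$. Its norm is therefore at most $L$. For each $v\in X$, the function $s\mapsto\Lambda_{a'}(s)v$ is a uniform limit of continuous difference quotients. It is thus continuous, with value $v$ at $s=0$. Applying this to the points of the finite set above, we obtain
$$\|(\Lambda_{a'}(s)-I)J\|\le\sigma/2\quad\text{for all small }s.$$

Uniformly in $s\in[0,1]$, as $x,x'\to a$,
$$[S(t_1+s)x'-S(t_1+s)x]-[S(t_1)x'-S(t_1)x]=(\Lambda_{a'}(s)-I)J(x'-x)+o(|x'-x|).$$
Take $x'=S(s)x$, which is near $a$ when $x$ is near $a$ and $s$ is small. This proves the inequality for such $x$ and $s$. Since $t_1$ does not depend on $a$, compactness of $A$ finishes the proof. ∎

**Proof of Theorem 2.** Fix $\nu\in(0,1)$ and apply Lemma 10 with $\sigma=\min\{1/2,\,2-2^\nu\}$. Choose $W\subset U'$ in Lemma 7. Put $\zeta_0=s_1^{-\nu}(1+\operatorname{diam}W)$ and
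$$\Gamma(\zeta,\varepsilon)=\{x\in W:\ |S(s)x-x|\le\zeta s^\nu+\varepsilon\text{ for all }s>0\}.$$

*Step 1: the error term decays.* We claim that
$$S(t_1)\Gamma(\zeta,\varepsilon)\subset\Gamma(\zeta,\varepsilon/2)\qquad(\zeta\ge\zeta_0,\ \varepsilon\ge0). \tag{12}$$
Let $x\in\Gamma(\zeta,\varepsilon)$ and $x'=S(t_1)x$. The inequality required of $x'$ holds for $s>s_1$ by the choice of $\zeta_0$. If $s\le s_1$ and it holds at $2s$, then Lemma 10 gives
$$\begin{aligned}|S(s)x'-x'|&\le\tfrac12|S(2s)x'-x'|+\tfrac\sigma2|S(s)x-x|\\&\le\tfrac12(2^\nu+\sigma)\zeta s^\nu+\big(\tfrac14+\tfrac\sigma2\big)\varepsilon\le\zeta s^\nu+\varepsilon/2.\end{aligned}$$
Induction over the intervals $(2^{-j-1}s_1,2^{-j}s_1]$ proves (12).

Since $W=\Gamma(\zeta_0,\zeta_0)$, it follows that
$$K_t\subset\Gamma(\zeta_0,\varepsilon_t),\qquad\text{where }\varepsilon_t=2\zeta_0e^{-\gamma t},\quad\gamma=(\ln2)/t_1.$$

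*Step 2: averaging removes the error term.* Let $t$ be large and $x\in K_t$. Define $\tau\le1$ by $\zeta_0\tau^\nu=\varepsilon_t$. Apply Lemma 8 with $P(\theta)=[0,\theta\tau]$ and $r=2\varepsilon_t$. We get $y\in W$ with $|y-x|\le4\varepsilon_t$ and
$$|S(s)y-y|\le C\varepsilon_t(s/\tau)^\nu=C\zeta_0s^\nu\qquad(s\le\tau).$$
For $\tau\le s\le1$,
$$|S(s)y-y|\le\zeta_0s^\nu+\varepsilon_t+4(L+1)\varepsilon_t\le(4L+6)\zeta_0s^\nu.$$
For $s\ge1$ we have $|S(s)y-y|\le\operatorname{diam}W\le\zeta_0s^\nu$. So $y$ belongs to $G:=\Gamma(\zeta_1,0)$, for a constant $\zeta_1\ge\zeta_0$ independent of $t$ and $x$. Hence $\operatorname{dist}(K_t,G)\le Ce^{-\gamma t}$ for large $t$.

*Step 3: the dimension bound.* By (12), $S(t_1)G\subset G$. The maps $S(t)$, $t\le t_1$, are uniformly Lipschitz on $W$. Therefore
$$|S(t+s)y-S(t)y|\le Cs^\nu\qquad(y\in G,\ t,s\ge0),$$
and $G$ is $(1/\nu)$-regular. Choose $\nu$ with $1/\nu<1+\eta$. Corollary 6, with $\beta$ small, gives an exponential attractor of dimension at most $\max\{D,1+\eta\}$.

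*Step 4: the case $D<1$.* Let $W'$ be the convex hull of $W$, and choose $t'$ with $S(t')W'\subset W$. The connected set $S(t(\delta)+t')W'$ contains $K_{t(\delta)+t'}$ and lies in $K_{t(\delta)}$. A connected set covered by $n$ sets of diameter at most $\delta$ has diameter at most $n\delta$. So (2) gives
$$\operatorname{diam}K_{t(\delta)+t'}\le C\delta^{1-D}.$$
Thus $A$ is a point and attracts exponentially.

*Step 5: equality of the infima.* Let $M_0$ be a $T$-discrete exponential attractor attracting at rate $\xi'$, and let $D'>\dim M_0$. For large $k$,
$$N(S(kT)B,Ce^{-\xi'kT})\le N(M_0,e^{-\xi'kT})\le e^{D'\xi'kT}.$$
So (Cov) holds with exponent $D'$. If $\dim M_0<1$, Step 4 shows that both infima are zero. Otherwise $D'>1$, and Step 3 gives an exponential attractor of dimension at most $D'$. The reverse inequality holds because every exponential attractor is a $T$-discrete one. ∎

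**Remark 11.** Let $V=X$ and assume (Diff). The methods of [CS, Sections 3–7] all give quasi-stability on a bounded absorbing set $B$, and hence (Cov). By [CS, Lemma 3.2], quasi-stability also gives $\alpha(S(T)F)\le q_1\alpha(F)$ for $F\subset B$, with some $q_1<1$. Since $S(t_W)$ is Lipschitz on $W$,
$$\alpha(S(t_W+nT)F)\le Cq_1^n\alpha(F)\qquad(F\subset W).$$
For large $n$ this is (K).

The assumption of [CS, Section 8] implies (Cov) by [CS, Theorem 8.3]. Under that assumption, near each point of $A$ the map $S(T)$ is the sum of a compact linear operator and a $\frac12$-Lipschitz map. A finite cover of $A$ then gives (K) with $q_0=\frac12$.

## 6. Proof of Theorem 3

By [BS], the unit sphere of an infinite-dimensional normed space is a Lipschitz retract of its closed unit ball. Take such a retraction $\mathcal R$ in the real space $\ell^2$, and extend it by $\mathcal R(v)=v/|v|$ for $|v|\ge1$. The extension is globally Lipschitz. We use a continuous-time version of the familiar fixed-point-free map $-\mathcal R$.

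### 6.1. A family of antiperiodic semigroups

Put $\mathcal R_a(v)=a\mathcal R(v/a)$ for $a>0$, and $\mathcal R_0=0$. Then $\mathcal R_a$ retracts $\ell^2$ onto the sphere of radius $a$, and
$$|\mathcal R_a(v)-\mathcal R_{a'}(v')|\le C(|v-v'|+|a-a'|).$$
The dependence on $v$ is clear. For the dependence on $a$, note that $\mathcal R_a(v)=av/|v|$ when $0<a\le|v|$. When $a>0$ and $|v|\le a\le a'$,
$$|\mathcal R_a(v)-\mathcal R_{a'}(v)|\le(a'-a)+a\operatorname{Lip}(\mathcal R)\,|v|\Big(\frac1a-\frac1{a'}\Big)\le(1+\operatorname{Lip}\mathcal R)(a'-a).$$

Let $Y=L^2(0,1;\ell^2)$. Given $a\ge0$ and $f\in Y$, define $u$ on $[0,\infty)$ by
$$u=f\text{ on }[0,1),\qquad u(s+1)=-\mathcal R_a(u(s)).$$
Thus $u(s+k)=(-1)^k\mathcal R_a(f(s))$ for $0\le s<1$ and integers $k\ge1$. Set
$$\Psi^a_tf=u(t+\cdot)|_{(0,1)}.$$
The recursion is autonomous, so $\Psi^a$ is a semigroup on $Y$. Its orbits are continuous, by continuity of translation in $L^2$. A half-open interval of length one meets each residue class modulo $1$ exactly once, so the explicit formula for $u$ gives
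$$\|\Psi^a_tf-\Psi^{a'}_tf'\|\le C(\|f-f'\|+|a-a'|),\qquad\|\Psi^a_tf\|\le\|f\|+a, \tag{13}$$
$$\Psi^{\lambda a}_t(\lambda f)=\lambda\Psi^a_tf\qquad(\lambda>0), \tag{14}$$
$$\|\Psi^a_tf\|=a,\qquad\Psi^a_{t+1}f=-\Psi^a_tf\qquad(t\ge1). \tag{15}$$

### 6.2. The semiflow

Let $\varphi_t(x)=x/\sqrt{1+2tx^2}$ be the semiflow of $x'=-x^3$. Each $\varphi_t$ is $1$-Lipschitz. Let $g(x)=e^{-1/(2x^2)}$, with $g(0)=0$. The function $g$ is Lipschitz, takes values in $[0,1]$, and satisfies $g(\varphi_t(x))=e^{-t}g(x)$.

On the Hilbert space $\mathcal H=\mathbb R\oplus\ell^2(\mathbb N;Y)$ define
$$S(t)\big(x,(f_n)_{n\ge1}\big)=\Big(\varphi_t(x),\ \big(e^{-t}\,\Psi^{g(x)/n}_{2^nt}f_n\big)_{n\ge1}\Big).$$
By (13) and dominated convergence, this is well defined and continuous in $t$. The semigroup law follows from (14) and the identity for $g$.

Let $\Pi$ be the orthogonal projection onto $\mathbb R$. By (13) and $\sum n^{-2}<\infty$,
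$$\|(I-\Pi)(S(t)z-S(t)z')\|\le Ce^{-t}\|z-z'\|,\qquad|\Pi S(t)z-\Pi S(t)z'|\le\|z-z'\|.$$
This proves property 1 and joint continuity. For $t$ with $Ce^{-t}<1$, these two inequalities are the definition of Ladyzhenskaya type. This proves property 2.

For $t\ge1$ and every $z\in\mathcal H$, the formula for $\varphi_t$ and (15) give
$$|\Pi S(t)z|\le(2t)^{-1/2},\qquad\|(I-\Pi)S(t)z\|\le2e^{-t}.$$
So there is a bounded absorbing set, and for every $T>0$ condition (Cov) holds with $q=e^{-T}$ and $h=e^T$. Property 3 follows from [CS, Theorem 2.6].

### 6.3. There is no exponential attractor

Let $z=(x,(f_n))$ with $x\ne0$, and let $m\ge1$. Consider the $2^m$ times $1+j2^{-m}$, $0\le j<2^m$. For two distinct such times $t,t'$, there is $n\in\{1,\dots,m\}$ for which $2^n(t-t')$ is an odd integer. By (15), the $n$-th components of $S(t)z$ and $S(t')z$ point in opposite directions. Therefore
$$\|S(t)z-S(t')z\|\ge(e^{-t}+e^{-t'})\frac{g(x)}n\ge\frac{2e^{-2}g(x)}m.$$
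Hence
$$N\big(S([1,2])z,\ e^{-2}g(x)/m\big)\ge2^m\quad\text{for every }m,$$
and $S([1,2])z$ has infinite fractal dimension.

Every positively invariant set of finite dimension is therefore contained in the hyperplane $\{x=0\}$. The distance from $S(t)(1,0)$ to this hyperplane is $(1+2t)^{-1/2}$, so no such set attracts exponentially. This proves property 4. ∎
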